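# Survival and decay of the occupation imbalance in coupled Anderson chains with identical disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when hopping between identically disordered chains of free fermions erases an initial density wave. For commuting couplings, which include perpendicular and diagonal hopping of any strength, we obtain the long-time imbalance up to absolute constant factors. It stays positive even for infinitely many legs, contrary to what had been inferred from numerical data. Adding an arbitrarily weak random interchain hopping to a ladder with diagonal hopping, on the other hand, destroys the imbalance in the limit of many legs, at every disorder strength. Both statements are proved.

## I. Introduction

A random potential localizes all states of a one-dimensional tight-binding chain [1,2]. Cold-atom experiments detect localization through the imbalance between even and odd sites that remains long after a density wave is prepared [3]. They have also coupled many chains carrying the same disorder [4], and the resulting decay rate for interacting chains has been estimated perturbatively [5].

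Zhao, Ahmed, and Sirker [6] showed that, without interactions, perpendicular hopping has no effect on the state used in these experiments. They therefore added a diagonal hopping $J_d$. From numerical data for two and three legs they concluded that generic coupling of infinitely many Anderson chains destroys the imbalance completely.

Related work has expressed the long-time imbalance through eigenfunctions [7], computed its tails diagrammatically in delocalized systems [8], and found leg-parity effects for independent disorder [9]. Localization along the chains has been proved for a comb with identical disorder on all teeth [10]. To our knowledge, none of these works gives rigorous estimates of the imbalance in the ladders of Ref. [6].

Our aim is to replace the noninteracting conclusion of Ref. [6] by precise theorems. There are two main results.

1. For commuting couplings, the imbalance is comparable to an explicit sum of Lorentzians, uniformly in all parameters. In the model of Ref. [6], it therefore does **not** vanish as the number of legs grows at fixed couplings. The estimate also gives the exact exponents at large $J_d$.
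2. Complete destruction does occur once the transverse modes are mixed. For $J_d\neq0$, an arbitrarily weak random-matrix perturbation of the perpendicular hopping is enough.

Sec. II introduces the model. Sec. III states the first result and applies it to ladders, and Sec. IV supplies the single-chain estimates on which it rests. The second result is proved in Sec. V.

## II. Model

We consider $N$ infinite chains with one-particle Hamiltonian

$$H=V\otimes1-T\otimes A-T^\dagger\otimes A^\dagger-1\otimes B \tag{1}$$

on $\ell^2(\mathbb Z)\otimes\mathbb C^N$. Here $T$ is the shift, and the potentials $V_x$ are independent and uniform on $[-D,D]$ with $D>0$. The matrices $A$ and $B=B^\dagger$ describe hopping between adjacent rungs and within a rung. We write $K=T+T^\dagger$. The ladder of Ref. [6] is

$$A=J+J_dK_y,\qquad B=J_\perp K_y, \tag{2}$$

where $K_y$ is the adjacency matrix of an open chain of $N$ sites.

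Let $\mathcal M$ be the von Neumann algebra of bounded random operators on $\ell^2(\mathbb Z)$ that are covariant under translation by two sites. Its trace per site is $\tau(X)=\frac12\mathbb E(X_{00}+X_{11})$, where $\mathbb E$ is the disorder average. We put $\|X\|_2^2=\tau(X^\dagger X)$.

The rung occupied state has one-particle density matrix $(1+S)/2$, with $S=(-1)^x$. Its imbalance is

$$I_1(t)=(\tau\otimes N^{-1}\mathrm{tr})\left(e^{iHt}Se^{-iHt}S\right). \tag{3}$$

The imbalance $I_2(t)$ of the diagonally occupied state is obtained by replacing $S$ with $(-1)^{x+y}$, where $y$ labels the legs.

The function (3) is the Fourier transform of a symmetric probability measure. Its long-time average is the atom of that measure at zero, so

$$\overline{I_1}=\inf_{\epsilon>0}\,2\epsilon\int_0^\infty e^{-2\epsilon t}I_1(t)\,dt . \tag{4}$$

Throughout, $c$ and $C$ denote positive absolute constants, and $f\asymp g$ means $cg\le f\le Cg$.

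## III. General results for commuting couplings

Let $F(j)$ be the long-time imbalance of a single chain with hopping $j\ge0$ and $D=1$.

**Theorem 1.** *The function $F$ is continuous on $[0,\infty)$, and $F(j)\asymp(1+j^2)^{-1}$. If $A$ is normal, commutes with $B$, and has eigenvalues $J_1,\dots,J_N$, then*

$$\overline{I_1}=\frac1N\sum_{n=1}^NF(|J_n|/D)\;\asymp\;\frac1N\sum_{n=1}^N\frac{D^2}{D^2+|J_n|^2}. \tag{5}$$

The equality follows by diagonalizing $A$ and $B$ together. Each transverse mode is an Anderson chain with hopping $J_n$. The eigenvalue of $B$ drops out of (3), and conjugation by $e^{i\theta x}$ removes the phase of $J_n$. The substance of the theorem is the statement about $F$, which we prove in Sec. IV.

The hypothesis covers the open ladder (2). It also covers all couplings that are translation invariant on a transverse torus, of any range and in any transverse dimension.

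For the ladder (2), $J_n=J+2J_d\cos k_n$ with $k_n=\pi n/(N+1)$. Hence, for every $N$,

$$\overline{I_1}\ge \frac{cD^2}{D^2+(|J|+2|J_d|)^2}. \tag{6}$$

By continuity of $F$,

$$\lim_{N\to\infty}\overline{I_1}=\int_0^\pi\frac{dk}{\pi}\,F\!\left(\frac{|J+2J_d\cos k|}{D}\right)\asymp \mathrm{Re}\,\frac{D}{\sqrt{(D+iJ)^2+4J_d^2}}>0 . \tag{7}$$

Dominated convergence gives the same value if $N\to\infty$ is taken before the time average. Diagonal hopping thus never destroys the imbalance at fixed $J_d$.

Next we consider strong diagonal hopping. If $|J_d|\ge(N+1)(|J|+D)$, then $|J_n|\asymp|J_d\cos k_n|\ge D$ for every mode with $\cos k_n\neq0$. Summing $\cos^{-2}k_n$ in (5) gives

$$\overline{I_1}\asymp\frac{ND^2}{J_d^2}\quad(N\text{ even}),\qquad 
\overline{I_1}=\frac{F(|J|/D)}{N}+O\!\left(\frac{ND^2}{J_d^2}\right)\quad(N\text{ odd}). \tag{8}$$

These laws replace the power-law fits of Ref. [6]. Since $F$ is integrable, the infinite array obeys a different law:

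$$\lim_{N\to\infty}\overline{I_1}\sim\frac{D}{\pi|J_d|}\int_0^\infty F(j)\,dj\qquad(|J_d|\to\infty). \tag{9}$$

Finally, $(-1)^y$ exchanges the modes $k_n$ and $\pi-k_n$. The $n$th contribution to $I_2(t)$ is therefore $e^{-4iJ_\perp t\cos k_n}$ times the Fourier transform of a finite measure that does not depend on $J_\perp$. Such a measure has at most countably many atoms. For all but countably many $J_\perp$, only a mode with $\cos k_n=0$ survives the time average:

$$\overline{I_2}=0\quad(N\text{ even}),\qquad \overline{I_2}=F(|J|/D)/N\quad(N\text{ odd}). \tag{10}$$

Ref. [6] derived this parity effect for infinite binary disorder and observed it numerically for box disorder. Equation (10) proves it for box disorder of any strength and for any $J_d$.

## IV. Free fermions on a single chain with box disorder

Let $h=jK+V$, where $V_x$ has the uniform density $\rho$ on $(-\sigma,\sigma)$. The long-time imbalance is $F=F(j/\sigma)$.

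Let $h_\pm$ be the restrictions of $h$ to $\pm x\ge1$. For $z=E+i\eta$, define

$$m_\pm(z)=\langle\pm1|(h_\pm-z)^{-1}|{\pm1}\rangle,\qquad 
\Lambda_\pm=\sup_{\eta>0}\frac{\mathrm{Im}\,m_\pm}{\eta}=\|(h_\pm-E)^{-1}\delta_{\pm1}\|^2 .$$

We use three standard facts [2,11–13].

* **Localization.** Almost surely $h$ has simple pure point spectrum, with real normalized eigenfunctions $\psi_\alpha$ and energies $E_\alpha$. For each $E$, almost surely $\Lambda_\pm<\infty$.
* **Spectral averaging.** Let $\mu_v$ be the spectral measure of $\delta_0$ when $V_0=v$. Then $\int dv\,\mu_v(dE)=dE$. On the set where $\Lambda_\pm<\infty$, the measure $\mu_v$ is carried by eigenvalues.
* **Thouless formula.** With $\mathfrak n_j$ the density of states measure, $-\mathbb E\ln|m_\pm(z)|=\int\ln|z-E'|\,d\mathfrak n_j(E')$. For $j=1$, its value at $z=E$ is the Lyapunov exponent $\gamma(E)$.

We have $m_+=(V_1-z-j^2m')^{-1}$, where $m'$ has the same law as $m_+$ and is independent of $V_1$. Take the logarithm of the imaginary part, average, and let $\eta\downarrow0$. This gives Kotani's identity [13],

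$$\mathbb E\ln\left(j^2+\Lambda_\pm^{-1}\right)=2\int\ln|E-E'|\,d\mathfrak n_j(E'). \tag{11}$$

### A. Positivity and continuity

Time averaging is an orthogonal projection for $\|\cdot\|_2$. It maps $S$ to $\sum_\alpha s_\alpha|\psi_\alpha\rangle\langle\psi_\alpha|$, where $s_\alpha=\langle\psi_\alpha|S|\psi_\alpha\rangle$. Hence

$$F=\mathbb E\sum_\alpha\psi_\alpha(0)^2s_\alpha^2 . \tag{12}$$

For given $E$, set $u_0=1$ and $u=-j(h_\pm-E)^{-1}\delta_{\pm1}$ on the two half-lines. This vector does not depend on $V_0$. It is an eigenfunction exactly when $V_0$ equals $v=E-j(u_1+u_{-1})$. Spectral averaging turns (12) into

$$F=\int dE\;\mathbb E\left[\rho(v)\,s^2\right],\qquad s=\frac{\sum_x(-1)^xu_x^2}{\sum_xu_x^2}. \tag{13}$$

In the same way, $\int dE\,\mathbb E\,\rho(v)=1$.

*Positivity.* Clearly $F(0)=1$. For $j>0$, condition on all $V_x$ with $|x|\ge2$. This fixes the ratios $u_x/u_{\pm1}$ for $\pm x\ge1$, so the numerator of $s$ has the form $1+\alpha_+u_1^2+\alpha_-u_{-1}^2$ with fixed $\alpha_\pm$. Since

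$$j/u_{\pm1}=E-V_{\pm1}-j\,u_{\pm2}/u_{\pm1},$$

the pair $(u_1,u_{-1})$ has a conditional density. Thus $s\neq0$ almost surely, and $F>0$.

*Continuity.* Set $\sigma=1$. By (4), $F$ is upper semicontinuous. For the converse, let $j_n\to j\ge0$ and restrict $E$ to a compact interval containing all the spectra.

The function $\phi_j=\ln(j^2+\Lambda_\pm^{-1})$ is bounded above. As an infimum over $\eta$, it is upper semicontinuous in $j$. Hence $(\phi_{j_n}-\phi_j)_+\to0$ in $L^1(dE\,d\mathbb P)$. By (11) and the weak continuity of $\mathfrak n_j$, the integral of $\phi_{j_n}$ converges to that of $\phi_j$. Therefore $\phi_{j_n}\to\phi_j$ in $L^1$, and along a subsequence $\Lambda_\pm$ converges almost everywhere.

The vectors $(h_\pm-E)^{-1}\delta_{\pm1}$ are then bounded. They converge weakly, because the limiting equation has a unique $\ell^2$ solution for almost every $E$. Their norms converge too, so they converge strongly. Thus $v$ and $s$ converge, and Fatou's lemma in (13) gives lower semicontinuity.

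It remains to prove $F\asymp\sigma^2$ for $j=1$ and sufficiently small $\sigma$. We assume these values in the rest of this section.

### B. Upper bound at weak disorder

We first show that there is a constant $C_0$ such that

$$\mathbb E\,(\mathrm{Im}\,m_\pm)^{-3}\le C\qquad\text{for }|E|\le1,\quad\eta=C_0\sigma^2 . \tag{14}$$

The method, moments of a hyperbolic distance, is that of Ref. [14].

Let $m_*=-1/(z+m_*)$ be the value without disorder, so that $\frac12\le\mathrm{Im}\,m_*\le1$. Put $d(w)=1+|w-m_*|^2/\mathrm{Im}\,w$. Then

$$1/\mathrm{Im}\,w\le16\,d(w),\qquad |w-m_*|/\mathrm{Im}\,w\le4\,d(w).$$

The map $w\mapsto-1/w$ preserves $|w-w'|^2/(\mathrm{Im}\,w\,\mathrm{Im}\,w')$. The recursion for $m_+$ therefore gives

$$(1+\eta)\,d(m_+)\le\eta+d(m')(1+\xi),\qquad \xi=\frac{V_1^2-2V_1\mathrm{Re}(m'-m_*)}{d(m')\,\mathrm{Im}\,m'} .$$

Here $|\xi|\le C\sigma$, and the mean of $\xi$ over $V_1$ is at most $16\sigma^2$. By convexity of the cube,

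$$(1+\eta)\,\mathbb Ed^3\le\eta+(1+C_1\sigma^2)\,\mathbb Ed^3 .$$

Since $d$ is bounded for $\eta>0$, the choice $C_0=2C_1$ gives $\mathbb Ed^3\le2$. This proves (14).

Now let $G=(h-z)^{-1}$ and $f=\mathrm{Im}\,G$, with $z$ as in (14). Let $m_\pm^x$ be the half-line functions adjacent to site $x$, and put $\beta_x=1/\mathrm{Im}\,m^x_++1/\mathrm{Im}\,m_-^x$. Eliminating the sites outside $[x,y]$ and taking the imaginary part gives

$$\mathrm{Im}\,G_{xx}\ge|G_{xx}|^2\,\mathrm{Im}\,m_-^x+|G_{xy}|^2\,\mathrm{Im}\,m_+^y .$$

Hence $|G_{xy}|^2\le\beta_x\beta_y$ for all $x,y$.

Put $X=SV$. Then

$$\tau(XfXf)=\sum_y(-1)^y\,\mathbb E\left[V_0V_yf_{0y}^2\right].$$

The term $y=0$ is at most $\sigma^2\,\mathbb E\beta_0^2$. For $y\ne0$ we integrate by parts in both $V_0$ and $V_y$, using

$$\mathbb E[V_x\,\phi]=\tfrac12\mathbb E[(\sigma^2-V_x^2)\,\partial_x\phi],\qquad \partial_x=\partial/\partial V_x .$$

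From $\partial_xG_{ab}=-G_{ax}G_{xb}$ we obtain

$$|\partial_0\partial_yf_{0y}^2|\le4|G_{00}G_{yy}||G_{0y}|^2+2|G_{0y}|^4\le3(\beta_0^2+\beta_y^2)|G_{0y}|^2 .$$

Stationarity, the identity $\sum_y|G_{0y}|^2=\mathrm{Im}\,G_{00}/\eta$, and (14) now yield

$$\tau(XfXf)\le\sigma^2\,\mathbb E\beta_0^2+\frac{3\sigma^4}{2\eta}\,\mathbb E\beta_0^3\le C\sigma^2 . \tag{15}$$

Because $Sh+hS=2X$, we have $\langle\psi_\alpha|X|\psi_\alpha\rangle=E_\alpha s_\alpha$. The left side of (15) equals $\|f^{1/2}Xf^{1/2}\|_2^2$, which can only decrease under time averaging. The eigenvalue of $f$ is at least $1/(2\eta)$ when $|E_\alpha-E|\le\eta$. Therefore

$$\mathbb E\sum_{|E_\alpha-E|\le\eta}\psi_\alpha(0)^2E_\alpha^2s_\alpha^2\le C\eta^2\sigma^2 . \tag{16}$$

We split the sum (12) into three parts.

* The window centered at $E=2n\eta$, with $n\neq0$ and $|E|\le1$, contributes at most $C\sigma^2/(2|n|-1)^2$ by (16). These bounds are summable.
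* The central window contributes at most $2\eta\,\mathbb E f_{00}\le C\sigma^2$.
* For $|E_\alpha|\ge\frac12$ we have $|s_\alpha|\le2\sigma$, so these states contribute at most $4\sigma^2$.

Thus $F\le C\sigma^2$.

### C. Lower bound at weak disorder

We show that the integrand in (13) is at least $c$ for all $|E|\le c_1\sigma^2$, where $c_1\le1$ is a small constant. This is the energy window of the band-center anomaly [15].

For a solution $u$ of the difference equation, put $a_i=(-1)^iu_{2i}$ and $b_i=(-1)^iu_{2i-1}$. The equation becomes a product of shears:

$$b_{i+1}=b_i+(V_{2i}-E)a_i,\qquad a_{i+1}=a_i+(E-V_{2i+1})b_{i+1}. \tag{17}$$

*Step 1: the localization length.* Let $\Phi=\ln(a^2+b^2)+\ln(a^4+b^4)$. Direct differentiation gives

$$(a^2\partial_b^2+b^2\partial_a^2)\Phi=2-\frac{8a^2b^2}{(a^2+b^2)^2}+\frac{8a^2b^2}{a^4+b^4}\ge2 .$$

By Taylor expansion, one step of (17) raises $\mathbb E\Phi$ by at least $\sigma^2/3-C(|E|+\sigma^3)$. Since $\Phi=6\ln\|(a,b)\|+O(1)$, we get $\gamma(E)\ge c\sigma^2$ for small $c_1$.

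Equation (11) then gives $\mathbb E\Lambda_-^{-1}\ge c\sigma^2$. The bound $\Lambda_-^{-1}\le\eta/\mathrm{Im}\,m_-$ and (14) give $\mathbb E\Lambda_-^{-2}\le C\sigma^4$. By the Paley–Zygmund inequality, $\Lambda_-\le C\sigma^{-2}$ with probability at least $c$.

Let $u$ now be the solution that decays at $-\infty$, normalized by $u_0=1$. We claim that there is a nonrandom sign $\varsigma=\varsigma(E,\sigma)$ for which the event

$$\mathcal E:\quad\sum_{x<0}u_x^2\le C\sigma^{-2},\qquad|u_{-1}|\le\tfrac32,\qquad\varsigma\sum_{x<0}(-1)^xu_x^2\ge0$$

has probability at least $c$. Suppose the first condition holds and the second fails. Then $|u_1|\ge\frac32-2\sigma\ge1$, so both conditions hold one site further to the right, with a larger $C$. By stationarity the first two conditions hold together with probability at least $c$. One of the two signs retains half of this probability, which proves the claim. The event $\mathcal E$ depends only on the $V_x$ with $x<0$.

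*Step 2: steering the solution.* Let $\ell=\lfloor\kappa\sigma^{-2}\rfloor$, with a small constant $\kappa$, and let $\nu=u_{2\ell-1}/u_{2\ell}$. Let $\mathcal G$ be the event

$$\sum_{x<2\ell}u_x^2\le C\sigma^{-2}u_{2\ell}^2,\qquad\varsigma\sum_{x<2\ell}(-1)^xu_x^2\ge c\,\sigma^{-2}u_{2\ell}^2 . \tag{18}$$

Set $\mathcal J=\{|\nu|\le\frac1{10}\}$ if $\varsigma=+$, and $\mathcal J=\{3\le|\nu|\le4\}$ if $\varsigma=-$. We prove that every interval $\Delta\subset\mathcal J$ satisfies

$$\mathbb P(\mathcal G,\ \nu\in\Delta)\ge c\,|\Delta| . \tag{19}$$

For $|t|\le10$ and $0\le i<\ell$, deform the even potentials by

$$V_{2i}\mapsto V_{2i}+tq_i,\qquad q_i=\frac3{2\ell}\left(1-\frac{V_{2i}^2}{\sigma^2}\right).$$

For small $\sigma$ this is a bijection of $[-\sigma,\sigma]^\ell$, with Jacobian $\prod_i[1-3tV_{2i}/(\ell\sigma^2)]$. Note that $\mathbb Eq_i=1/\ell$ and $\sum_iq_i\le\frac32$.

Let $U_i$ be the matrix of the first $i$ undeformed steps (17). For a small constant $\delta$, let $\mathcal T$ be the event

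$$\max_{i\le\ell}\|U_i-1\|\le\delta,\qquad\max_{i\le\ell}\Big|\sum_{r<i}q_r-\frac i\ell\Big|\le\delta,\qquad\Big|\sum_{i<\ell}V_{2i}\Big|\le1 .$$

The steps are independent matrices $1+M_i$ with $\|M_i\|=O(\sigma)$ and $\|\mathbb EM_i\|=O(\sigma^2)$. Doob's inequality therefore gives $\mathbb E\max_i\|U_i-1\|^2\le C\kappa$. The other two sums have maximal second moments $O(1/\ell)$ and $O(\kappa)$. Thus $\mathbb P(\mathcal T)\ge\frac12$ once $\kappa$ is small in terms of $\delta$ and $\sigma$ is small. On $\mathcal T$, the inequality $\ln(1+x)\ge x-x^2$ for $|x|\le\frac12$ bounds the Jacobian below by $e^{-C/\kappa}$.

Let $L$ be the map $(a,b)\mapsto(0,a)$, so that $L^2=0$. On $\mathcal T$ the deformed matrices satisfy, uniformly in $t$,

$$U_i(t)=U_i\prod_{r<i}\left(1+tq_rU_r^{-1}LU_r\right)=1+\frac{ti}{\ell}L+O(\delta),\qquad\|\partial_tU_\ell(t)\|\le C .$$

On $\mathcal E\cap\mathcal T$ this means

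$$a_i=1+O(\delta),\qquad b_i=b_0+ti/\ell+O(\delta),\qquad |b_0|\le\tfrac32 .$$

Hence $\nu(t)=b_\ell/a_\ell$ sweeps across $[-4,4]$ with bounded derivative. The set of $t$ with $\nu(t)\in\Delta$ therefore has measure at least $|\Delta|/C$. For these $t$,

$$\frac1\ell\sum_{0\le x<2\ell}(-1)^xu_x^2=1-\frac{b_0^2+b_0\nu+\nu^2}{3}+O(\delta+1/\ell).$$

The main term exceeds $0.19$ if $\varsigma=+$, and is at most $-\frac54$ if $\varsigma=-$. In both cases it has the sign $\varsigma$, and the sites $x<0$ cannot cancel it. Fixing $\delta$ small, and then $\kappa$, we conclude that the deformed potential lies in $\mathcal G$.

Now change variables for each $t$ and average over $t\in[-10,10]$. Since $\mathcal E$ and $\mathcal T$ are independent,

$$\mathbb P(\mathcal G,\ \nu\in\Delta)\ge\frac{e^{-C/\kappa}}{20}\,\mathbb P(\mathcal E)\,\mathbb P(\mathcal T)\,\frac{|\Delta|}{C}.$$

This is (19).

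*Step 3: matching the two sides.* Translate site $2\ell$ to the origin, and apply (19) to both half-lines by reflection. The two sides are independent and have the same $\varsigma$. When both events (18) occur, $s^2\ge c$. Since $\mathcal J=-\mathcal J$,

$$\mathbb E[\rho(v)s^2]\ge c\iint_{\mathcal J\times\mathcal J}\rho(E-\nu-\nu')\,d\nu\,d\nu'\ge c .$$

Integrating over $|E|\le c_1\sigma^2$ gives $F\ge c\sigma^2$.

Secs. IV B and IV C show that $F(j)\asymp j^{-2}$ for large $j$. Positivity and continuity cover the remaining compact interval. This completes the proof of Theorem 1. ∎

## V. Ladders with generic couplings

The ladder (2) retains its imbalance because it conserves the transverse mode index. We now break this conservation law. Let $W$ be an $N\times N$ matrix from the Gaussian orthogonal ensemble (GOE), independent of $V$ and normalized to have limiting spectrum $[-2,2]$. We add $\lambda\,1\otimes W$, with $\lambda\ge0$, to the Hamiltonian (1), (2).

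**Theorem 2.** *For every $D>0$ and all $J$ and $J_\perp$,*

$$\lim_{N\to\infty}\mathbb E_W\,\overline{I_1}=0\quad\text{if and only if}\quad\lambda J_d\neq0 .$$

If $\lambda J_d=0$, the couplings commute and Theorem 1 gives a positive lower bound independent of $N$. We therefore assume $\lambda>0$ and $J_d\neq0$.

The proof uses an operator-valued Dyson equation. Such equations, and the symmetrization by the imaginary part used below, are developed in Ref. [17]. The quantitative stability theory there assumes a flat self-energy, which we do not have. We use instead that $K$ and $V$ have no common invariant projection in $\mathcal M$ other than $0$ and $1$.

### A. The limit of many legs

By asymptotic freeness [16], the expected normalized traces of words in $(K_y,W)$ converge to those of $(2\cos k,w)$. Here $k$ is uniform on $[0,\pi]$, and $w$ is a standard semicircular element free from it.

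Since $\sup_N\mathbb E_We^{t\|W\|}<\infty$, the power series of $\mathbb E_WI_1(t)$ converges to that of the model

$$H=h+\lambda w,\qquad h_k=V-(J+2J_d\cos k)K-2J_\perp\cos k .$$

By (4), it suffices to show that the time integral in (4) tends to zero with $\epsilon$ in this limiting model.

Let $\mathcal M_0=\mathcal M\otimes L^\infty([0,\pi])$. Let $\mathsf E_0$ and $\mathsf E$ be the trace-preserving conditional expectations onto $\mathcal M_0$ and $\mathcal M$. On $\mathcal M_0$, the map $\mathsf E$ is the average $\langle\cdot\rangle$ over $k$. For $z=E+i\epsilon$, put

$$R=(H-z)^{-1},\qquad G=\mathsf ER,\qquad Y=\epsilon\,\mathsf E(RSR^\dagger).$$

Then $\pm Y\le\mathrm{Im}\,G$, and Plancherel's theorem gives

$$2\epsilon\int_0^\infty e^{-2\epsilon t}I_1(t)\,dt=\frac1\pi\int dE\;\tau(SY). \tag{20}$$

For $x_i\in\mathcal M_0$, the semicircular Schwinger–Dyson relation [16] reads

$$\mathsf E_0(w\,x_0wx_1\cdots wx_n)=\sum_{i=1}^n\mathsf E(x_0w\cdots x_{i-1})\,\mathsf E_0(x_iw\cdots x_n).$$

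Apply it to the series for $R(z)$ and $R(z)SR(z')$ at large $|z|,|z'|$, and continue analytically to $z'=\bar z$. With $\omega=z+\lambda^2G$ and $r=(h-\omega)^{-1}$, the result is

$$G=\langle r\rangle,\qquad Y=\langle rZr^\dagger\rangle,\qquad Z=\epsilon S+\lambda^2Y . \tag{21}$$

Let $\Gamma=\mathrm{Im}\,\omega$. Taking imaginary parts gives

$$\mathrm{Im}\,G=\langle r\Gamma r^\dagger\rangle\ge G\Gamma G^\dagger .$$

Thus $P=\mathrm{Im}\,G-\lambda^2G(\mathrm{Im}\,G)G^\dagger$ is nonnegative. With $P'=1-\lambda^2GG^\dagger$, one checks that $GP'-P'G^\dagger=2iP$. Since $\mathrm{Im}\,G$ is strictly positive,

$$P'=2\int_0^\infty e^{iGt}Pe^{-iG^\dagger t}\,dt\ge0,\qquad\text{so}\qquad\|G\|\le1/\lambda . \tag{22}$$

It follows that $|\tau(SY)|\le\tau(\mathrm{Im}\,G)\le C'/(1+E^2)$ for $\epsilon\le1$, with $C'$ depending only on the model parameters. By dominated convergence, we need only show that $\tau(SY)\to0$ for almost every $E$.

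### B. The long-time limit

By (22), $G$ is a bounded analytic function with values in the Hilbert space $L^2(\mathcal M)$. It therefore has a norm limit $G_0$ as $\epsilon\downarrow0$ for almost every $E$. Fix such an $E$. Then $\omega$, $\Gamma$ and $\Gamma^{1/2}$ converge boundedly in $L^2$ to $\omega_0$, $\Gamma_0$ and $\Gamma_0^{1/2}$.

Since $\pm Z\le\Gamma$, we can write $Z=\Gamma^{1/2}y\Gamma^{1/2}$ with $y=y^\dagger$ and $\|y\|\le1$. In terms of $Q=\lambda r\Gamma^{1/2}$, we have

$$(h-\omega)Q=\lambda\Gamma^{1/2},\qquad\langle Q\rangle=\lambda G\Gamma^{1/2}, \tag{23}$$

$$\langle QQ^\dagger\rangle=\Gamma-\epsilon,\qquad\langle QyQ^\dagger\rangle=\Gamma^{1/2}y\Gamma^{1/2}-\epsilon S . \tag{24}$$

Every sequence $\epsilon\to0$ has a subsequence along which $y\to y_0$ weak-$*$ and $Q\to Q_0$ weakly in $L^2(\mathcal M_0)$. Equations (23) pass to the limit. Weak lower semicontinuity gives $\langle Q_0Q_0^\dagger\rangle\le\Gamma_0$.

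**Lemma.** *Let $x\in\mathcal M$ be nonnegative, and suppose $\langle Q_0x^2Q_0^\dagger\rangle\le\Gamma_0^{1/2}x^2\Gamma_0^{1/2}$. Then the range projection $p$ of $\Gamma_0^{1/2}x$ is $0$ or $1$.*

*Proof.* For almost every $k$, the hypothesis shows that the range projection of $Q_{0,k}x$ is at most $p$. By (23),

$$(h_k-\omega_0)Q_{0,k}x=\lambda\Gamma_0^{1/2}x .$$

Multiplication cannot increase the trace of a range projection. The range projection of $Q_{0,k}x$ therefore has trace at least $\tau(p)$, so it equals $p$. Consequently $(1-p)(h_k-\omega_0)p=0$.

The second equation in (23) gives $(1-p)G_0p=0$, and hence $(1-p)\omega_0p=0$. Thus $p$ commutes with the self-adjoint operator $h_k$ for almost every $k$. Because $J_d\neq0$, it commutes with both $K$ and $V$.

The $V_x$ are almost surely distinct, so $p$ is diagonal. Commutation with $K$ makes it a multiple of the identity, and ergodicity makes that multiple nonrandom. ∎

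Taking $x=1$ shows that $\Gamma_0$ is either zero or injective. If it is zero, then $|\tau(SY)|\le\tau(\mathrm{Im}\,G)\to0$, as required. Assume from now on that it is injective.

Put $g=\Gamma^{1/2}Q$. Then $g=\lambda(M-i)^{-1}$, where $M=\Gamma^{-1/2}(h-\mathrm{Re}\,\omega)\Gamma^{-1/2}$ is self-adjoint. So $g$ is normal and $\|g\|\le\lambda$. It converges weakly to $g_0=\Gamma_0^{1/2}Q_0$.

Multiply the first equation in (23) on the left by $Q^\dagger$ and take the imaginary part. This gives $g^\dagger g=\lambda\,\mathrm{Im}\,g$, and the same calculation applies to $g_0$. The right side is linear, so $\|g\|_2\to\|g_0\|_2$. Hence $g\to g_0$ strongly in $L^2$.

We may now multiply (24) on both sides by $\Gamma^{1/2}$ and take the limit:

$$\langle g_0g_0^\dagger\rangle=\langle g_0^\dagger g_0\rangle=\Gamma_0^2,\qquad\langle g_0y_0g_0^\dagger\rangle=\Gamma_0y_0\Gamma_0 . \tag{25}$$

By Douglas's factorization lemma [18], the relation

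$$\Gamma_0\Psi(x)\Gamma_0=\langle g_0xg_0^\dagger\rangle$$

defines a unital completely positive map $\Psi$ on $\mathcal M$. By (25), $\Psi$ fixes $y_0$ and preserves the faithful positive functional $x\mapsto\tau(\Gamma_0^2x)$.

The Kadison–Schwarz inequality gives $\Psi(y_0^2)\ge y_0^2$. The functional takes the same value on both sides, so they are equal. Choi's multiplicative domain theorem [19] then shows that $\Psi$ fixes every continuous function of $y_0$.

Let $x$ be a nonnegative continuous function of $y_0$. Cancelling the injective factors $\Gamma_0^{1/2}$ in $\Gamma_0\Psi(x^2)\Gamma_0=\Gamma_0x^2\Gamma_0$ gives the hypothesis of the Lemma. So $x$ is zero or injective. If the spectrum of $y_0$ contained two points, a function that is positive at one and vanishes near the other would contradict this. Hence $y_0$ is a scalar $\theta$, and

$$\lambda^2\tau(SY)=\tau(SZ)-\epsilon\;\longrightarrow\;\theta\,\tau(S\Gamma_0)=0 .$$

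The last equality holds because $G$ is covariant under translation by a single site. The sequence $\epsilon\to0$ was arbitrary, so (20) tends to zero. This proves Theorem 2. ∎

## VI. Conclusions

For free fermions with identical disorder, the fate of the rung imbalance depends on whether the interchain hopping mixes transverse modes.

When it does not, Eq. (5) fixes the imbalance up to absolute constants for all hopping strengths, disorder strengths and numbers of legs. In particular, the diagonal hopping of Ref. [6] leaves a nonzero imbalance in the infinite array. At large $J_d$ the imbalance falls as $J_d^{-2}$ for an even number of legs, saturates at $F(|J|/D)/N$ for an odd number, and falls as $|J_d|^{-1}$ in the infinite array.

The complete destruction anticipated in Ref. [6] does occur once diagonal hopping is combined with a random perpendicular hopping. This holds however weak that hopping is and however strong the disorder.

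We have not computed the constants in Eq. (5), and Theorem 2 gives no rate in $N$. Its perturbation couples all pairs of legs, so short-range couplings that mix modes remain open. We make no claim about interacting ladders.
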